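\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta_\e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Defects and timelike minimal surfaces]
{A short proof that defects in semilinear wave equations follow
timelike minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jerrard's theorem that wave equations of
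Ginzburg--Landau type have solutions whose energy concentrates along a given
timelike minimal surface of codimension one or two. The proof uses one energy
identity, one comparison function and one application of Gr\"onwall's
inequality, and it is the same in both codimensions. It does not track the
position of the defect. Instead, each normal slice of the solution is joined
back to the initial data, where a classical static lower bound applies.
\end{abstract}

\maketitle

\section{introduction}

In this paper we give a new proof of a theorem of Jerrard \cite{J} about the
equation
\begin{equation}\label{slw}
\Box u+\frac1{\e^2}f(u)=0,\qquad u:\R^{1+N}\to\R^k,\qquad k=1,2,\qquad 0<\e\ll1,
\end{equation}
whose standard example is $f(u)=(|u|^2-1)u$. The theorem says that a timelike
minimal surface $\Gamma$ of codimension $k$ is traced out by the energy of a
suitable solution for as long as $\Gamma$ stays smooth. We recover it with the
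original hypotheses and rates. In particular the initial velocity of $\Gamma$
is unrestricted.

\subsection{mathematical background}

The elliptic and parabolic versions of \eqref{slw} have well-known links with
minimal surfaces and mean curvature flow; see \cite{Mod,BBH,Ilm} and the survey
in \cite{J}. For the wave equation, the law of motion was first derived
formally \cite{Kib,Neu}. Bellettini, Novaga and Orlandi \cite{BNO} obtained a
conditional result, and the first complete proof is that of \cite{J}.

That proof is a weighted energy estimate in normal coordinates around $\Gamma$,
inspired by an argument of Soner \cite{Son} for the parabolic equation. To
close the estimate one must know that the defect stays near $\Gamma$. For this
purpose \cite{J} propagates a ``defect confinement functional'', which is
constructed and estimated separately for $k=1$ and $k=2$. The scheme has since
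been applied to unbalanced potentials \cite{GJ} and to the abelian Higgs model
\cite{CJ}, in both cases for surfaces initially at rest, and sharper
conclusions are drawn from it in \cite{EJ}. The only different approach that we
know of is due to del Pino, Jerrard and Musso \cite{PJM}, who linearize about
an approximate solution of high order. They describe the solution far more
precisely, but treat only $k=1$, even potentials, and surfaces initially at
rest.

\subsection{results}

Our assumptions are those of \cite{J}. We take $f=\nabla F$, and suppose that
\eqref{slw} is globally well-posed in $\dot H^1\times L^2$. When $k=1$, the
function $F$ is smooth and
\begin{equation}\label{F1}
F(\pm1)=0,\qquad F(s)\ge c(1-|s|)^2 .
\end{equation}
When $k=2$,
\begin{equation}\label{F2}
c(1-|u|)^2\le F(u)\le C(1-|u|)^2\ \text{ if }|u|\le2,\qquad
F(u)\ge c>0\ \text{ if }|u|\ge2 .
\end{equation}
Throughout, $\Gamma\subset(-T,T)\times\R^N$ is a smooth timelike minimal
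surface whose time slices $\Gamma_t$ are tori of dimension $n=N-k\ge1$. We
write
\[
e_\e(u)=\tfrac12\big(|u_t|^2+|\nabla u|^2\big)+\e^{-2}F(u),\qquad
\Sigma=(-T_0,T_0)\times\R^N .
\]
The energy-momentum tensors $\calT_\e(u)$ and $\calT(\Gamma)$ are defined in
Section \ref{S:emt}. For $k=1$ we set $\kappa_1=\int_{-1}^1\sqrt{2F}$, and $q$
is the solution of $q''=f(q)$ with $q(0)=0$ and $q(\pm\infty)=\pm1$.

\begin{theorem}\label{T1}
Let $k=1$. For each small $\e$, equation \eqref{slw} has a solution $u$ with
the following property. For every $T_0<T$ there are a neighborhood $\calN$ of
$\Gamma$ in $\Sigma$, a smooth function $d$ on $\calN$ with $d=0$ on $\Gamma$
and $-d_t^2+|\nabla d|^2=1$, and a constant $C$, all independent of $\e$, such
that
\begin{gather}
\|u-q(d/\e)\|_{L^2(\calN)}\le C\sqrt\e,\label{t1a}\\
\int_\calN d^2e_\e(u)\,dt\,dx+\int_{\Sigma\setminus\calN}e_\e(u)\,dt\,dx
\le C\e,\label{t1b}\\
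\Big\|\frac\e{\kappa_1}\calT_\e(u)-\calT(\Gamma)\Big\|_{W^{-1,1}(\Sigma)}
\le C\e .\label{t1c}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
Let $k=2$ and $\tilde d=\min\{1,\dist(\cdot,\Gamma)\}$. For each small $\e$,
equation \eqref{slw} has a solution $u$ such that, for every $T_0<T$,
\begin{gather}
\int_\Sigma\tilde d^{\,2}e_\e(u)\,dt\,dx\le C,\label{t2a}\\
\Big\|\frac1{\pi|\ln\e|}\calT_\e(u)-\calT(\Gamma)\Big\|_{W^{-1,1}(\Sigma)}
\le C|\ln\e|^{-1/2},\label{t2b}
\end{gather}
with $C=C(T_0,\Gamma)$ independent of $\e$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{J}, where they are deduced from a stability
theorem for general data, \cite[Theorem 3]{J}. We prove that result too, as
Theorem \ref{T3} in Section \ref{S:general}. That section is not needed for
Theorems \ref{T1} and \ref{T2}.
\end{remark}

\subsection{about the proofs}

From \cite{J} we keep the normal coordinates $(\sigma,z,y)$, the weight
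$1+K|y|^2$, the shape of the initial data, and the key observation that
minimality makes the error in the weighted energy law quadratic in the normal
variable $y$. The rest of the argument changes in three ways.

\subsubsection{the lower bound}
One must show that each normal slice at time $t$ still carries the energy of a
defect. We attach to the slice a collar that runs back in time to $t=0$. The
result is a function on a ball whose boundary values are those of the
\emph{initial data}, so a static lower bound applies to it. The collar stays
away from $\Gamma$, and its energy is therefore an admissible error in
Gr\"onwall's inequality. This is Lemma \ref{L:collar}, which replaces the
confinement functional and does not depend on $k$. Gluing in a layer to fix
boundary values is a familiar variational device; the point here is to take the
layer from the past of the solution.

\subsubsection{the energy estimate}
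We apply the standard multiplier method with a single timelike vector field,
defined on all of $\Sigma$, and we measure the flux through the flat slices
$\{t=\text{const}\}$. So there is no separate estimate near the initial
hypersurface, no matching of interior and exterior estimates, and no iteration.

\subsubsection{the energy-momentum tensor}
The normal components of $\calT_\e(u)$ are small because $\calT_\e(u)$ is
divergence-free. This integration by parts, of the usual Pohozaev type,
replaces the equipartition estimates used in \cite{J}, including the theorem of
Kurzke and Spirn \cite{KS}.

\medskip
The only nonelementary estimate quoted in the proof of Theorems \ref{T1} and
\ref{T2} is the classical bound \eqref{bbh} of Bethuel, Brezis and H\'elein.
Jacobians appear only in Section \ref{S:general}, because the statement of
Theorem \ref{T3} involves them.

\section{notation and assumptions}

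\subsection{general notation}

Let $\eta=\operatorname{diag}(-1,1,\dots,1)$ be the Minkowski metric, also
written $\langle\cdot,\cdot\rangle$, and let $\Box=\partial_t^2-\Delta$.
Repeated indices are summed. The torus $\T^n$ has volume $1$, and $B_r$ is the
ball of radius $r$ about $0$ in $\R^k$. We set
\[
\de=\begin{cases}\e/\kappa_1&\text{if }k=1,\\
(\pi|\ln\e|)^{-1}&\text{if }k=2,\end{cases}
\qquad\qquad
e_\nu(W)=\tfrac12|\nabla_yW|^2+\e^{-2}F(W),
\]
where $W$ is any function depending on $y\in\R^k$. Positive constants $c,C$ may
depend on $F,\Gamma,T_0$ and the coordinates chosen below, but not on $\e$ or
$u$. We write $a\simeq b$ for $cb\le a\le Cb$.

\subsection{timelike minimal surfaces}

As in \cite{J}, the surface $\Gamma$ is the image of a smooth embedding
\[
H(\sigma,z)=(\sigma,h(\sigma,z)),\qquad(\sigma,z)\in(-T,T)\times\T^n,
\]
with $h_\sigma$ orthogonal to $\Gamma_\sigma$. The last condition is arranged
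by flowing $\Gamma_0$ with the normal velocity. Let $i,j\in\{0,\dots,n\}$ index
the variables $(\sigma,z)$. The induced metric
$\gamma_{ij}=\langle\partial_iH,\partial_jH\rangle$ is block diagonal, with
$\gamma_{00}<0$ and a positive definite $z$-block.

Fix a smooth Minkowski orthonormal frame $\nu_1,\dots,\nu_k$ for the normal
bundle of $\Gamma$. (One exists because the normal bundle of
$\Gamma_0\subset\R^N$ is oriented, has rank at most $2$, and has zero Euler
class \cite[\S11]{MS}.) Minimality means that
\begin{equation}\label{minimal}
\gamma^{ij}\langle\partial_i\partial_jH,\nu_a\rangle=0,\qquad a=1,\dots,k .
\end{equation}

\subsection{energy-momentum tensors}\label{S:emt}

The tensor $\calT=\calT_\e(u)$ has components
\[
\calT^\alpha_\beta=\delta^\alpha_\beta L-\partial^\alpha u\cdot\partial_\beta u,
\qquad L=\tfrac12\partial^\alpha u\cdot\partial_\alpha u+\e^{-2}F(u).
\]
Thus $\calT^0_0=e_\e(u)$ and $|\calT|\le Ce_\e(u)$. Equation \eqref{slw} gives
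\begin{equation}\label{cons}
\partial_\alpha\calT^\alpha_\beta=0 .
\end{equation}
As in \cite{J}, we understand well-posedness to include approximation by smooth
solutions, and we compute as if $u$ were smooth. For a general solution of
finite energy, \eqref{cons} holds in distributions, and the restrictions of $u$
to surfaces that appear below are in $H^1$ for almost all values of the
parameters. Nothing more is needed.

Let $P$ be the Minkowski orthogonal projection onto the tangent space of
$\Gamma$. The measure $\calT(\Gamma)$ acts on matrix fields $m$ by
\[
\int m^\beta_\alpha\,d\calT^\alpha_\beta(\Gamma)
=\int \tr(mP)\circ H\ \sqrt{-\det(\gamma_{ij})}\ d\sigma\,dz .
\]
The $W^{-1,1}(\Sigma)$ norm is the supremum of the pairing over all $m$ with
compact support in $\Sigma$ and $\|m\|_{W^{1,\infty}}\le1$.

\subsection{change of variables}

Define
\[
\psi(\sigma,z,y)=H(\sigma,z)+y^a\nu_a(\sigma,z),\qquad y\in\R^k .
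\]
Fix $T_0<T$. If $\rho>0$ is small, then $(\sigma,z,y)$ are coordinates near
$\Gamma\cap\bar\Sigma$ for $|y|\le\rho$, and the vector $\partial_\sigma$ is
timelike. Moreover $t=\psi^0=\sigma+y^a\nu_a^0$ satisfies
$\psi^0_\sigma\ge\frac12$. So $(t,z,y)$ are also coordinates on the closure of
\[
\calN=\{|t|<T_0,\ z\in\T^n,\ y\in B_\rho\}\subset\Sigma .
\]
Let $(g_{\alpha\beta})$ be the Minkowski metric in the coordinates
$(\sigma,z,y)$, with inverse $(g^{\alpha\beta})$ and determinant $g$. The
indices $a,b$ refer to $y$. For $\xi=(\xi_z,\xi_y)$ we write
$|\xi|_g^2=g^{\alpha\beta}\xi_\alpha\xi_\beta$, with the $\sigma$-component of
$\xi$ taken to be $0$.

\begin{proposition}\label{P:metric}
If $\rho$ is small enough, then in $\calN$
\begin{gather}
|g^{ia}|+|\partial_\sigma g^{ia}|\le C|y|,\qquad
|g^{ab}-\delta^{ab}|+|\partial_\sigma g^{ab}|\le C|y|^2,\label{g1}\\
|\nabla_y\sqrt{-g}|\le C|y|,\label{g2}
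\end{gather}
and there is a constant $K\ge1$ such that
\begin{equation}\label{g3}
c|\xi_z|^2+(1+|y|^2)|\xi_y|^2\le(1+K|y|^2)|\xi|_g^2
\le C|\xi_z|^2+(1+C|y|^2)|\xi_y|^2 .
\end{equation}
If $k=1$, then $d=y$ satisfies $-d_t^2+|\nabla d|^2=1$.
\end{proposition}

The proof is a short computation, given in the Appendix.

We write $v(\sigma,z,y)$ and $w(t,z,y)$ for the solution $u$ in the two
coordinate systems, and $w_0=w(0,\cdot,\cdot)$. Set
$D_\tau v=(v_\sigma,\nabla_zv)$ and $D_\tau w=(w_t,\nabla_zw)$. Since
$v=w(\psi^0,z,y)$,
\begin{equation}\label{vw}
|D_\tau v|\simeq|D_\tau w|,\qquad|\nabla_yv-\nabla_yw|\le C|w_t| .
\end{equation}
The quantity that should stay small is the \emph{excess}
\[
\calE(t)=\de\int_{\R^N}e_*(t,x)\,dx,\qquad
e_*=\begin{cases}|D_\tau w|^2+|y|^2e_\nu(w)&\text{in }\calN,\\
e_\e(u)&\text{outside }\calN .\end{cases}
\]
Note that $e_*\le Ce_\e(u)$ everywhere, and that $e_*\simeq e_\e(u)$ outside
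the tube $\{|y|<\rho/2\}$. In $\calN$ we have $dx\simeq dz\,dy$ and, by
\eqref{vw},
\begin{equation}\label{estar}
e_*\simeq|D_\tau v|^2+|y|^2e_\nu(v).
\end{equation}
Finally, put $\rho'=\frac34\rho$, and define the normalized energy of a normal
slice by
\[
\theta(t,z)=\de\int_{B_{\rho'}}e_\nu(w)(t,z,y)\,dy .
\]

\subsection{initial data}

A \emph{filling} of $w_0(z,\cdot)$ is a function $W\in H^1(B_\rho;\R^k)$ that
agrees with $w_0(z,\cdot)$ on $B_\rho\setminus B_{\rho'}$. We call the initial
data \emph{$\zeta$-prepared} if
\begin{equation}\label{H1}
\calE(0)\le\zeta,\qquad\int_{\T^n}\theta(0,z)\,dz\le1+\zeta,
\end{equation}
and if there is a function $\lambda\ge0$ with $\int_{\T^n}\lambda\,dz\le\zeta$
such that, for a.e.\ $z$,
\begin{equation}\label{H2}
\de\int_{B_\rho}e_\nu(W)\,dy\ge1-\lambda(z)\qquad
\text{for every filling $W$ of }w_0(z,\cdot).
\end{equation}
Condition \eqref{H2} says that a defect is present. We check it with two static
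bounds.

For $k=1$ we use the Modica--Mortola inequality \cite{Mod}. Let $Q$ be a
primitive of $\sqrt{2F}\,\mathbf 1_{[-1,1]}$. Then $Q(1)-Q(-1)=\kappa_1$ and
$|Q(s)-Q(\pm1)|\le C|s\mp1|^2$. Since $\e\,e_\nu(W)\ge|(Q\circ W)'|$, every
filling satisfies
\[
\e\int_{B_\rho}e_\nu(W)\,dy\ge Q(w_0(z,r))-Q(w_0(z,-r))
\qquad\text{for }\rho'<r<\rho .
\]
Averaging in $r$, we see that for any data \eqref{H2} holds with
\begin{equation}\label{lam1}
\lambda(z)=C\int_{B_\rho\setminus B_{\rho'}}|w_0(z,y)-\sign y|^2\,dy .
\end{equation}

For $k=2$ let $e^0_\e(W)=\frac12|\nabla W|^2+\frac1{4\e^2}(1-|W|^2)^2$ and
$\hat W=W/\max\{1,|W|\}$. By \eqref{F2},
\begin{equation}\label{trunc}
e^0_{C\e}(\hat W)\le e_\nu(W).
\end{equation}
The lower bound of Bethuel, Brezis and H\'elein \cite[Chapter V]{BBH} states
that, for $W\in H^1(B_\rho;\R^2)$,
\begin{equation}\label{bbh}
W=\frac y{|y|}\ \text{ on }\partial B_\rho\quad\Longrightarrow\quad
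\int_{B_\rho}e^0_\e(W)\,dy\ge\pi\ln\frac\rho\e-C .
\end{equation}

\begin{lemma}\label{L:data}
For small $\e$ there are smooth initial data, independent of $T_0$, which are
$\zeta$-prepared for every $T_0<T$ and every sufficiently small $\rho$. Here
$\zeta=C\e^2$ if $k=1$, and $\zeta=C|\ln\e|^{-1}$ if $k=2$. When $k=1$ we have
in addition $w_0=q(y/\e)$ for $|y|<\rho$.
\end{lemma}

\begin{proof}
Fix $r_0$, depending only on $\Gamma$, such that $(t,z,y)$ are coordinates for
$|y|\le2r_0$ and $t$ near $0$. We take $\e<r_0$ and $\rho\le r_0$. Let
$\chi_0\in C_c^\infty(B_{2r_0})$ equal $1$ on $B_{r_0}$, and let $(1,V)$ be the
Cartesian components of the vector $\partial_t$ of these coordinates. Once
$u_0=u(0,\cdot)$ is chosen, we set $u_t(0,\cdot)=-\chi_0(y)V\cdot\nabla u_0$.
Then at time $0$ we have $|u_t|\le C|\nabla u_0|$, and $w_t=0$ for $|y|<r_0$.

{\bf k=1}. The profile satisfies $q'=\sqrt{2F(q)}$. Hence
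$\int_\R\big(\frac12q'^2+F(q)\big)=\kappa_1$ and, by \eqref{F1},
$|q'(s)|+|q(s)-\sign s|\le Ce^{-c|s|}$. Set
\[
w_0=\chi_0(y)\,q(y/\e)+(1-\chi_0(y))\sign y,
\]
and extend it by $\pm1$ on the two sides of $\Gamma_0$. Then
$\theta(0,z)\le1$ and
\[
\calE(0)\le C\e\int_\R y^2\e^{-2}e^{-c|y|/\e}\,dy\le C\e^2 .
\]
The function $\lambda$ in \eqref{lam1} is $O(e^{-c/\e})$.

{\bf k=2}. Identify $\R^2$ with $\mathbb C$, and let
$U=\{|y|<2r_0\}\subset\R^N$. Glue the trivial circle bundles over $U$ and
$\R^N\setminus\Gamma_0$ by the transition function $y/|y|$. The resulting
bundle over $\R^N$ is trivial. This means that there are smooth maps
$\Theta_0:U\to S^1$ and $\Theta:\R^N\setminus\Gamma_0\to S^1$ with
$\Theta=\Theta_0\,y/|y|$ on $U\setminus\Gamma_0$. Write
$\Theta_0(z,y)=\Theta_0(z,0)e^{i\vartheta(z,y)}$ and multiply $\Theta$ by
$e^{-i\chi_0\vartheta}$. Then
\[
\Theta=\Theta_0(z,0)\,y/|y|\qquad\text{for }0<|y|<r_0 .
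\]
The exterior of a ball in $\R^N$ is simply connected, since $N\ge3$, so a
similar cutoff makes $\Theta=1$ near infinity.

Let $R:[0,\infty)\to[0,1]$ be smooth, with $R(s)=s$ near $0$ and $R(s)=1$ for
$s\ge1$. Set $u_0=R(|y|/\e)\Theta$ in $U$, and $u_0=\Theta$ elsewhere. At time
$0$ the density $e_*$ is bounded and supported in a fixed compact set, and
$\int_{B_{\rho'}}e_\nu(w_0)\,dy\le\pi|\ln\e|+C$. This gives \eqref{H1}. If
$\e<\rho'$ and $W$ is a filling, then \eqref{bbh} applies to
$\hat W/\Theta_0(z,0)$, and \eqref{trunc} gives \eqref{H2} with
$\lambda=C\de$. If $\e\ge\rho'$, we enlarge $C$ so that $C\de\ge1$.
\end{proof}

\section{basic energy estimates}

This section treats $k=1$ and $k=2$ together. Its goal is the following
estimate.

\begin{proposition}\label{P:main}
If $u$ solves \eqref{slw} with $\zeta$-prepared data, then
\[
\calE(t)+\int_{\T^n}|\theta(t,z)-1|\,dz\le C\zeta\qquad\text{for }|t|<T_0 .
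\]
\end{proposition}

Fix $\chi\in C_c^\infty(B_\rho;[0,1])$ with $\chi=1$ on $B_{\rho'}$, and regard
$\chi(y)$ as a function on $\Sigma$ that vanishes outside $\calN$. Define
\[
X=\mu\,\partial_\sigma,\qquad\mu=\frac{1+K|y|^2}{\sqrt{-g}},\qquad
Z=\chi X+(1-\chi)(1,0,\dots,0),
\]
and
\[
E(t)=\de\int_{\R^N}\calT^0_\beta Z^\beta\,dx .
\]
The first lemma is a global form of the weighted energy law of \cite{J}.

\begin{lemma}\label{L:energy}
In $\Sigma$ we have
\begin{equation}\label{div}
|\dv(\calT Z)|+|\dv(\chi\calT X)|\le Ce_*,
\end{equation}
and consequently $|E'(t)|\le C\calE(t)$. Moreover
\begin{equation}\label{coer}
c\,\calE(t)\le E(t)-\int_{\T^n}\theta(t,z)\,dz\le C\calE(t).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1}. Outside the tube $\{|y|<\rho'\}$ we have $e_*\simeq e_\e(u)$, so there
\eqref{div} follows from \eqref{cons}. Also $Z$ is uniformly timelike and
future-directed, being a convex combination of such vectors. Writing
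$Z=(Z^0,Z')$, we therefore have in this region
\begin{equation}\label{outside}
\calT^0_\beta Z^\beta=Z^0e_\e(u)+u_t\cdot(Z'\cdot\nabla)u\simeq e_* .
\end{equation}
It remains to consider the tube, where $Z=\chi X=X$.

{\bf 2}. By \eqref{cons},
\[
\dv(\calT X)=\calT^\alpha_\beta\partial_\alpha X^\beta
=L\dv X+\tfrac12(\mathcal L_X\eta^{-1})(du,du),
\]
where $\mathcal L_X$ is the Lie derivative. We evaluate this in the coordinates
$(\sigma,z,y)$. Since $\mu\sqrt{-g}$ does not depend on $\sigma$, we have
$\dv X=0$, and so
\[
\dv(\calT X)=\frac\mu2(\partial_\sigma g^{\alpha\beta})\,v_\alpha\cdot v_\beta
-g^{\alpha\beta}\mu_\alpha\,v_\beta\cdot v_\sigma .
\]
By \eqref{g2}, $|\nabla_y\mu|\le C|y|$. This is the one place where minimality
enters. With \eqref{g1} it gives $|g^{\alpha a}\mu_\alpha|\le C|y|$. Thus every
normal derivative of $v$ in the last display comes with a factor $O(|y|)$. Now
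\eqref{div} follows from \eqref{estar}.

{\bf 3}. Let $\hat g$ be the metric, or its determinant, in the coordinates
$(t,z,y)$. In these coordinates
$X=(1+K|y|^2)\partial_t/\sqrt{-\hat g}$, and $dx=\sqrt{-\hat g}\,dz\,dy$ on
each time slice. The entries of the inverse metric are the inner products of
the differentials of the coordinate functions. Hence $\hat g^{00}=-1$, and the
$(z,y)$-block of $\hat g^{-1}$ is that of $g^{-1}$. The mixed terms cancel in
$L-\hat g^{0\beta}w_\beta\cdot w_t$, and we get
\[
\calT^0_\beta X^\beta\,dx
=(1+K|y|^2)\Big(\tfrac12|w_t|^2+\tfrac12|\nabla_{z,y}w|_g^2
+\e^{-2}F(w)\Big)dz\,dy .
\]
By \eqref{g3}, the density on the right lies between $e_\nu(w)+ce_*$ and
$e_\nu(w)+Ce_*$. Together with \eqref{outside}, this proves \eqref{coer}.
\end{proof}

The second lemma shows that a slice can lose its defect only by sending energy
away from $\Gamma$.

\begin{lemma}\label{L:collar}
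If the data are $\zeta$-prepared, then for $0\le t<T_0$
\[
\int_{\T^n}(1-\theta(t,z))_+\,dz\le C\zeta+C\int_0^t\calE(s)\,ds .
\]
\end{lemma}

\begin{proof}
Fix $z$ and let $\Lambda=8T_0/\rho$. For $\frac58\rho<r<\frac34\rho$ define
\[
W_r(y)=w(\tau_r(y),z,y),\qquad\tau_r(y)=\min\{t,\Lambda(r-|y|)_+\}.
\]
For $|y|\le r-t/\Lambda$ this is $w(t,z,y)$. For $|y|\ge r$ it is $w_0(z,y)$,
so $W_r$ is a filling. On the collar between these two regions we have
$|y|\ge\rho/2$ and $|\nabla W_r|\le|\nabla_yw|+\Lambda|w_t|$. Hence
\[
e_\nu(W_r)(y)\le Ce_*(s,z,y)\quad\text{on the collar, where }
s=\Lambda(r-|y|)\in(0,t).
\]
Apply \eqref{H2} to $W_r$ and average over $r$. In the collar term, change
variables from $r$ to $s$ for each fixed $y$. This gives
\[
1-\lambda(z)\le\theta(t,z)+C\de\int_0^t\!\int_{B_\rho}e_*(s,z,y)\,dy\,ds
+C\de\int_{B_\rho}e_*(0,z,y)\,dy .
\]
Now integrate the resulting bound for $(1-\theta)_+$ over $z$, and use
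$\calE(0)\le\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
By time reversal we may take $t\ge0$. Lemma \ref{L:energy} and \eqref{H1} give
$E(t)\le1+C\zeta+C\int_0^t\calE$. Since $|\theta-1|=\theta-1+2(1-\theta)_+$, it
follows from \eqref{coer} and Lemma \ref{L:collar} that
\[
c\,\calE(t)+\int_{\T^n}|\theta-1|\,dz
\le E(t)-1+2\int_{\T^n}(1-\theta)_+\,dz
\le C\zeta+C\int_0^t\calE(s)\,ds .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We first convert Proposition \ref{P:main} into an estimate for the whole
tensor.

\begin{proposition}\label{P:tensor}
If $u$ solves \eqref{slw} with $\zeta$-prepared data, then
\[
\|\de\calT_\e(u)-\calT(\Gamma)\|_{W^{-1,1}(\Sigma)}\le C(\zeta+\sqrt\zeta).
\]
\end{proposition}

\begin{proof}
Let $m$ have compact support in $\Sigma$, with $\|m\|_{W^{1,\infty}}\le1$. Put
$\mathcal R=\int_\Sigma\sqrt{e_*\,e_\e(u)}$. Proposition \ref{P:main} gives
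$\de\int_\Sigma e_*\le C\zeta$ and $\de\int_\Sigma e_\e(u)\le C(1+\zeta)$, so
\[
\de\mathcal R\le C(\zeta+\sqrt\zeta).
\]
We may therefore discard terms of size $O(\mathcal R)$. In particular we may
replace $m$ by $\bar m=\chi m$.

Extend $P$ to $\calN$ by
$P^\alpha_\gamma=\delta^\alpha_\gamma-\nu_a^\alpha\partial_\gamma y^a$. This is
the projection onto the span of $\partial_\sigma,\partial_z$ along the span of
$\partial_y$. Then
\[
\bar m^\beta_\alpha\calT^\alpha_\beta
=\bar m^\beta_\alpha P^\alpha_\gamma\calT^\gamma_\beta
+\bar m^\beta_\alpha\nu_a^\alpha\,(\partial_\gamma y^a)\calT^\gamma_\beta .
\]
We integrate the last term by parts. By \eqref{cons},
\[
\int\bar m^\beta_\alpha\nu_a^\alpha\,(\partial_\gamma y^a)\calT^\gamma_\beta
=-\int y^a\,\calT^\gamma_\beta\,\partial_\gamma(\bar m^\beta_\alpha\nu_a^\alpha)
=O\Big(\int_\calN|y|\,e_\e(u)\Big)=O(\mathcal R).
\]
For the other term, note that the vector $P^\alpha_\gamma\partial^\gamma u$ is
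$g^{i\beta}v_\beta\,\partial_i$, which is $O(\sqrt{e_*})$ by \eqref{g1}. Also
$L=e_\nu(w)+O(\sqrt{e_*e_\e(u)})$, by \eqref{g1} and \eqref{vw}. Hence
\[
\int m^\beta_\alpha\calT^\alpha_\beta\,dt\,dx
=\int M(t,z,y)\,e_\nu(w)\,dt\,dz\,dy+O(\mathcal R),\qquad
M=\tr(\bar mP)\sqrt{-\hat g}.
\]
The function $M$ is uniformly Lipschitz. So, up to another $O(\mathcal R)$, we
may replace it by $M(t,z,0)\mathbf 1_{B_{\rho'}}(y)$. On $\Gamma$ we have
$t=\sigma$ and $\hat g=\det(\gamma_{ij})$, so the pairing of $m$ with
$\calT(\Gamma)$ is $\int M(t,z,0)\,dt\,dz$. Therefore
\[
\int m^\beta_\alpha\,d\big(\de\calT_\e(u)-\calT(\Gamma)\big)^\alpha_\beta
=\int M(t,z,0)\,(\theta-1)\,dt\,dz+O(\de\mathcal R).
\]
The last integral is $O(\zeta)$ by Proposition \ref{P:main}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
Let $u$ be the solution with the data of Lemma \ref{L:data}. Proposition
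\ref{P:tensor} gives \eqref{t1c} and \eqref{t2b}. Proposition \ref{P:main}
gives
\[
\int_\Sigma e_*\,dt\,dx\le C\zeta/\de\le
\begin{cases}C\e&\text{if }k=1,\\ C&\text{if }k=2.\end{cases}
\]
This implies \eqref{t1b} with $d=y$. It also implies \eqref{t2a}, since
$\tilde d\le C|y|$ in $\calN$. Finally, when $k=1$ we have $w_0=q(y/\e)$, so
\[
\int_\calN|u-q(d/\e)|^2\le C\int_\calN|w-w_0|^2\le C\int_\calN|w_t|^2\le C\e,
\]
which is \eqref{t1a}.
\end{proof}

\section{general initial data}\label{S:general}

We now deduce \cite[Theorem 3]{J}, which describes the defect by a functional
rather than by fillings. For $W\in H^1(B_r;\R^k)$ this functional is
\[
\calD_r(W)=\int_{B_r}|y|\,|W-\sign y|^2dy\quad(k=1),\qquad
\calD_r(W)=\sup_\omega\Big|\int\omega\,JW\,dy-\pi\omega(0)\Big|\quad(k=2).
\]
Here $JW=\det\nabla_yW$, and the supremum is over the \emph{admissible}
functions: those $\omega\in C_c^2(B_r)$ with $|\nabla\omega|\le|y|^2$ and
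$\|\omega\|_{W^{2,\infty}}\le1$. Let
\[
e_G(v)=-\tfrac12g^{00}|v_\sigma|^2+\tfrac12|\nabla_{z,y}v|_g^2+\e^{-2}F(v),
\]
and let $\kappa_2\ge1$ be any constant such that, for all $v$,
\begin{equation}\label{kappa}
(1+\kappa_2|y|^2)e_G(v)\ge c|D_\tau v|^2+(1+|y|^2)e_\nu(v).
\end{equation}
For instance, $\kappa_2=K$ will do. In $e_G(w_0)$ we regard $w_0$ as
independent of $\sigma$.

\begin{theorem}\label{T3}
Let $T_0<T_1<T$, let $\rho$ be small, and put
$\Omega=(-T_1,T_1)\times\T^n\times B_\rho$. Let $\zeta_0\le1$, with
$\zeta_0\ge\e^2$ if $k=1$ and $\zeta_0\ge|\ln\e|^{-1}$ if $k=2$. Suppose that
$u$ solves \eqref{slw} and that, at $t=0$,
\begin{gather}
\de\int_{\{x:(0,x)\notin\calN\}}e_\e(u)\,dx\le\zeta_0,\qquad
\de\int_{\T^n\times B_\rho}|v_\sigma|^2\,dz\,dy\le\zeta_0,\label{a1}\\
\de\int_{\T^n\times B_\rho}(1+\kappa_2|y|^2)e_G(w_0)\,dz\,dy\le1+\zeta_0,
\label{a2}\\
\int_{\T^n}\calD_\rho(w_0(z,\cdot))\,dz\le\zeta_0 .\label{a3}
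\end{gather}
Then
\begin{gather}
\de\int_{\Sigma\setminus\calN}e_\e(u)
+\de\int_\Omega\big(|D_\tau v|^2+|y|^2e_\nu(v)\big)\le C\zeta_0,\label{c1}\\
\de\int_\Omega(1+\kappa_2|y|^2)e_G(v)\le2T_1+C\zeta_0,\label{c2}\\
\int_{(-T_1,T_1)\times\T^n}\calD_{\rho/2}(v(\sigma,z,\cdot))\,d\sigma\,dz
\le C\zeta_0,\label{c3}\\
\|\de\calT_\e(u)-\calT(\Gamma)\|_{W^{-1,1}(\Sigma)}\le C\sqrt{\zeta_0}.
\label{c4}
\end{gather}
\end{theorem}

\begin{remark}
In \cite{J} there is one more hypothesis, a bound for
$|v_\sigma||\nabla_yw_0|$, which we do not need. Also, \eqref{c3} is stated
there for a radius at most $\rho/2$, and $\calD_r$ increases with $r$. An upper
bound on the small parameter $\zeta_0$ is implicit in \cite{J}: without one,
adding a large wave far from $\Gamma$ would violate \eqref{c4}.
\end{remark}

When $k=2$ we need two static Jacobian estimates, which \cite{J} also quotes.
Let $W\in H^1(B_r;\R^2)$. In both, $C$ may depend on $r$, and $\delta_\xi$ is a
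Dirac mass.
\begin{itemize}
\item[(J1)] (\cite[Theorems 1.1 and 1.3]{JSp}.) If
$\int e_\e^0(W)\le\frac32\pi|\ln\e|$, then there are $\ell\in\{0,\pm1\}$ and
$\xi\in B_r$ with
$\|JW-\pi\ell\delta_\xi\|_{W^{-1,1}(B_r)}\le C\e^{1/4}|\ln\e|$.
If $\|JW-\pi\delta_0\|_{W^{-1,1}(B_r)}\le r/10$, then
$\int e_\e^0(W)\ge\pi|\ln\e|-C$.
\item[(J2)] (\cite[Lemma 9]{Jbec}, applied to a map independent of the third
variable.) There is $p>0$ such that, for compactly supported $\varphi$ with
$\|\varphi\|_{W^{1,\infty}}\le1$,
\[
\Big|\int\varphi\,JW\Big|\le\frac C{|\ln\e|}\int|\varphi|\,e^0_\e(W)
+C\e^p\Big(1+\int e_\e^0(W)\Big).
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $T_2\in(T_1,T)$, and take $\rho$ so small that
$\psi(\bar\Omega)\subset\{|t|<T_2\}$. We use the preceding sections with $T_2$
in place of $T_0$. We may assume that $\e$ is small.

{\bf Step 1}. For $k=2$, we first show that truncation has little effect on
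$\calD$. Recall that $JW=\frac12\operatorname{curl}j(W)$, where
$j(W)=W\times\nabla_yW$. Let $V$ be a map on $\T^n\times B_\rho$ or on
$\Omega$, a domain of dimension $D\ge3$, whose total energy is at most
$C|\ln\e|$. Put $G=(|V|-1)_+$. Then
\[
|j(V)-j(\hat V)|\le2G|\nabla_yV|,\qquad\min\{G,1\}^2\le CF(V).
\]
So $\{G>1\}$ has measure at most $C\e^2|\ln\e|$, and the Poincar\'e--Sobolev
inequality gives $\|G\|^2_{L^{2D/(D-2)}}\le C|\ln\e|$. By H\"older's
inequality, $\|G\|_{L^2}\le C\e^{2/D}|\ln\e|$. Hence
$\int|j(V)-j(\hat V)|\le C\de$, and replacing $V$ by $\hat V$ changes the
integral of $\calD_r$ over the tangential variables by at most
$C\de\le C\zeta_0$. By \eqref{a2}, this applies to $V=w_0$.

{\bf Step 2}. We claim that the data are $C\zeta_0$-prepared. For $k=1$,
condition \eqref{H2} follows from \eqref{lam1} and \eqref{a3}.

For $k=2$, fix $\omega_*\ge0$, admissible on $B_\rho$ and equal to a constant
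$c_*>0$ on $B_{\rho'}$. Integration by parts shows that every filling $W$
satisfies
\begin{equation}\label{same}
\int\omega_*J\hat W=\int\omega_*J\hat w_0(z,\cdot).
\end{equation}
Suppose that $\calD_\rho(\hat w_0(z,\cdot))\le c_*$, so that this integral is
at least $c_*$. Suppose also that $\int e_\nu(W)\le\pi|\ln\e|$. By
\eqref{trunc}, the first part of (J1) applies to $\hat W$, and necessarily
$\ell=1$ and $\xi\in\operatorname{spt}\omega_*$. The second part, on a ball of
fixed radius about $\xi$, then gives $\int e_\nu(W)\ge\pi|\ln\e|-C$. So
\eqref{H2} holds with
\[
\lambda(z)=C\de+c_*^{-1}\calD_\rho(\hat w_0(z,\cdot)),
\]
and $\int\lambda\le C\zeta_0$ by Step 1 and \eqref{a3}.

In both cases $w_0(z,\cdot)$ is a filling of itself, so
$\de\int e_\nu(w_0)\ge1-C\zeta_0$. Combining this with \eqref{kappa},
\eqref{a1} and \eqref{a2} gives \eqref{H1} and proves the claim. Propositions
\ref{P:main} and \ref{P:tensor} now yield \eqref{c1} and \eqref{c4}.

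{\bf Step 3}. The flux of $\de\chi\calT X$ through $\{t=0\}$ is at most
$E(0)\le1+C\zeta_0$. Its flux through $\{\sigma=s\}$ is
$\de\int\chi(1+K|y|^2)e_G(v)\,dz\,dy$. For $|s|<T_1$ the two fluxes differ by
at most $C\zeta_0$, by the divergence theorem, \eqref{div} and Proposition
\ref{P:main}. Since
\[
(1+\kappa_2|y|^2)e_G(v)\le\chi(1+K|y|^2)e_G(v)+Ce_*,
\]
integration in $s$ gives \eqref{c2}.

{\bf Step 4}. It remains to prove \eqref{c3}. For $k=1$ we argue as in
\cite{J}. By \eqref{F1} we have $|s-s'|^2\le C|\int_s^{s'}\sqrt{2F}|$, so
\[
|y|\,|v-w_0|^2\le C\int_{-T_2}^{T_2}|y|\sqrt{2F(w)}\,|w_t|\,dt
\le C\e\int_{-T_2}^{T_2}e_*\,dt .
\]
We integrate this over $\Omega$ and use \eqref{a3} and Proposition
\ref{P:main}.

For $k=2$ we use the collar again. Fix $(\sigma,z)$, and define $W_r$ as in
Lemma \ref{L:collar}, but let $\tau_r(y)$ be the point of the interval
$\{|s|\le\Lambda(r-|y|)_+\}$ nearest to $\psi^0(\sigma,z,y)$. Then $W_r$ is a
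filling, and it equals $v(\sigma,z,\cdot)$ on $B_{\rho/2}$. Each point of
$B_\rho$ lies in the set $\{\tau_r=\psi^0\}$, where $W_r=v(\sigma,z,\cdot)$, or
in a collar, or in $\{|y|\ge r\}$. Estimating the last two parts as in Lemma
\ref{L:collar}, we find that on average over $(\sigma,z,r)$
\begin{equation}\label{avg}
\de\int|y|^2e_\nu(W_r)\,dy\le C\zeta_0,\qquad\de\int e_\nu(W_r)\,dy\le C .
\end{equation}
If $\omega$ is admissible on $B_{\rho/2}$, then
$\varphi=\omega-\omega(0)\omega_*/c_*$ satisfies $|\varphi|\le C|y|^2$. By
\eqref{same},
\[
\int\omega\,J\hat v-\pi\omega(0)=\int\varphi\,J\hat W_r
+\frac{\omega(0)}{c_*}\Big(\int\omega_*J\hat w_0-\pi c_*\Big).
\]
Hence (J2) and \eqref{trunc} give
\[
\calD_{\rho/2}(\hat v)\le C\de\int|y|^2e_\nu(W_r)
+C\e^p\Big(1+\int e_\nu(W_r)\Big)+C\calD_\rho(\hat w_0).
\]
Averaging and using \eqref{avg} proves \eqref{c3} for $\hat v$. By \eqref{c2},
Step 1 applies to $V=v$, and \eqref{c3} follows.
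\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{P:metric}]
Differentiating $\psi$ gives
\[
g_{ab}=\delta_{ab},\qquad g_{ia}=y^b\langle\partial_i\nu_b,\nu_a\rangle,\qquad
g_{ij}=\gamma_{ij}-2y^a\langle\partial_i\partial_jH,\nu_a\rangle+O(|y|^2).
\]
At $y=0$ the metric is block diagonal. So there $g^{ia}=0$,
$g^{ab}=\delta^{ab}$, and $\nabla_yg^{ab}=-\nabla_yg_{ab}=0$. These identities
hold for all $\sigma$ and can be differentiated in $\sigma$, which proves
\eqref{g1}. Next, at $y=0$,
\[
\partial_{y^a}\ln\sqrt{-g}=\tfrac12g^{\alpha\beta}\partial_{y^a}g_{\alpha\beta}
=-\gamma^{ij}\langle\partial_i\partial_jH,\nu_a\rangle=0
\]
by \eqref{minimal}, which proves \eqref{g2}.

The $z$-block of $(\gamma^{ij})$ is positive definite. So \eqref{g1} and
Young's inequality give
\[
c|\xi_z|^2+(1-C_0|y|^2)|\xi_y|^2\le|\xi|_g^2
\le C|\xi_z|^2+(1+C_0|y|^2)|\xi_y|^2
\]
for small $|y|$, with $C_0$ independent of $\rho$. If $C_0\rho^2\le\frac12$,
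then \eqref{g3} holds with $K=2C_0+2$. Finally, if $k=1$ then
$\langle\partial_i\nu_1,\nu_1\rangle=0$. The metric is then block diagonal
everywhere, and $-y_t^2+|\nabla y|^2=g^{yy}=1$.
\end{proof}

\end{document}
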